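\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,eucal}

\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{thm}[subsubsection]{Theorem}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\thmref}[1]{Theorem~\ref{#1}}
\nc{\secref}[1]{Sect.~\ref{#1}}
\nc{\lemref}[1]{Lemma~\ref{#1}}
\nc{\propref}[1]{Proposition~\ref{#1}}
\nc{\Bun}{\on{Bun}}
\nc{\Dmod}{\on{D-mod}}
\nc{\Hom}{\on{Hom}}
\nc{\End}{\on{End}}
\nc{\Eis}{\on{Eis}}
\nc{\CT}{\on{CT}}
\nc{\Id}{\on{Id}}
\nc{\id}{\on{id}}
\nc{\Spec}{\on{Spec}}
\nc{\ad}{{\on{ad}}}
\nc{\bC}{{\mathbf C}}
\nc{\bD}{{\mathbf D}}
\nc{\bu}{{\mathbf u}}
\nc{\BA}{{\mathbb A}}
\nc{\BG}{{\mathbb G}}
\nc{\BP}{{\mathbb P}}
\nc{\CB}{{\mathcal B}}
\nc{\CE}{{\mathcal E}}
\nc{\CF}{{\mathcal F}}
\nc{\CG}{{\mathcal G}}
\nc{\CK}{{\mathcal K}}
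\nc{\CL}{{\mathcal L}}
\nc{\CO}{{\mathcal O}}
\nc{\CQ}{{\mathcal Q}}
\nc{\CW}{{\mathcal W}}
\nc{\CY}{{\mathcal Y}}
\nc{\CZ}{{\mathcal Z}}
\nc{\fC}{{\mathfrak C}}
\nc{\fn}{{\mathfrak n}}
\nc{\sfp}{{\mathsf p}}
\nc{\sfq}{{\mathsf q}}

\begin{document}

\title[Reflexive kernels and miraculous duality]{Reflexive kernels and miraculous duality on the moduli stack of bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Gaitsgory's theorem that the pseudo-identity functor identifies the category of
D-modules on $\Bun_G$ with its dual. The argument constructs a one-sided inverse and makes no use of cuspidal objects.
\end{abstract}

\maketitle

\section*{Introduction}

\ssec{The theorem and its known proof}

\sssec{}

Let $k$ be an algebraically closed field of characteristic $0$, let $X$ be a smooth complete connected curve over $k$,
and let $G$ be a connected reductive group. The stack $\Bun_G$ of $G$-bundles on $X$ is not quasi-compact, and Verdier duality
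does not in general identify the DG category $\Dmod(\Bun_G)$ with its dual. Drinfeld proposed a substitute: the functor
$$\Psi=\on{Ps-Id}_{\Bun_G,!}:\Dmod(\Bun_G)^\vee\to \Dmod(\Bun_G),$$
whose kernel is the $!$-direct image $\Delta_!(k_{\Bun_G})$ of the constant sheaf under the diagonal.
(The source of $\Psi$ is also denoted $\Dmod(\Bun_G)_{\on{co}}$.)

\medskip

The subject of this paper is the following result, conjectured by Drinfeld and proved by Gaitsgory
in \cite[Theorem 3.1.5]{Ga1}.

\begin{thm} \label{t:main}
The stack $\Bun_G$ is miraculous, i.e., $\Psi$ is an equivalence.
\end{thm}

\sssec{}

The proof in \cite{Ga1} splits both categories into Eisenstein and cuspidal parts, and checks full faithfulness on each.

\medskip

On the Eisenstein part it uses the ``strange'' functional equation, together with a compatibility
between the functional equations for two opposite parabolics \cite[Sect.~4.2]{Ga1}. On the cuspidal part it uses the
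boundedness of the support of cuspidal objects, a comparison of two notions of cuspidality by means of a filtration
of $\Eis_*$ \cite[Sects.~2.2--2.5]{Ga1}, and a computation of maps out of cuspidal objects \cite[Sects.~3.3--3.4]{Ga1}.

\medskip

The last step rests on a description of the difference between $\Delta_!$ and $\Delta_*$ \cite[Proposition 3.2.6]{Ga1}.
Its proof is deferred to Schieder's paper \cite{Sch}, where the singularities of the Drinfeld--Lafforgue--Vinberg
compactification are analyzed through local models. The recent twisted version of the theorem in \cite[Sect.~3]{Bo} uses the same
division into Eisenstein and cuspidal parts.

\ssec{Outline of the argument}

\sssec{}

We will not check full faithfulness. Since $\Psi$ is self-dual, a one-sided inverse is enough, and finding one amounts
to showing that $\Delta_*(k_{\Bun_G})$ lies in the essential image of $\Psi\otimes\Id$, locally in the second variable.

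\medskip

The essential image of a functor need not be closed under cones. So we work with a smaller class that is closed under all colimits.
We call an object \emph{reflexive} if the left adjoint of $\Psi\otimes \Id$ is defined on it and the unit of the adjunction is
invertible there. The proof then has three steps:

\begin{enumerate}
\item The object $\Delta_!(k_{\Bun_G})$ is reflexive. This is formal.

\item Eisenstein series are reflexive. By induction on the rank it suffices to treat one universal Eisenstein
series. That one is a constant term of $\Delta_!(k_{\Bun_G})$ in the second variable, so it is reflexive by (1).

\item Up to a shift, $\Delta_*(k_{\Bun_G})$ differs from $\Delta_!(k_{\Bun_G})$ by a colimit of Eisenstein series.
\end{enumerate}

\sssec{}

Cuspidal objects, the filtration of $\Eis_*$ and the compatibility of functional equations do not appear.
Step (3) is a weak form of \cite[Proposition 3.2.6]{Ga1}, and we prove it in full. It needs no local models and no computation of
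stalks: we only show that a certain sheaf is lisse in the unipotent directions.

\medskip

We quote two results on $\Dmod(\Bun_G)$, both of which are inputs to \cite{Ga1} as well. They are the theorems of
Drinfeld and Gaitsgory on truncatability \cite{DrGa2} and on the adjoints of the constant term functors \cite{DrGa3}.
No result of \cite{Ga1} or \cite{Sch} is assumed.

\ssec{Relation to earlier work}

\sssec{}

\lemref{l:strange} below is Gaitsgory's functional equation, and its proof is his. The treatment of the center in \secref{sss:open}
and the passage from ``lisse'' to ``constant'' in \secref{sss:to lisse} also come from \cite{Ga1}.
A different formal criterion for a stack to be miraculous, namely that $\Psi$ preserve compactness, is \cite[Corollary 6.7.2]{Ga2}.

\sssec{}

The compactification in \secref{s:boundary} is a variant of Drinfeld's, defined with a single representation of $G$.
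Its strata correspond to the defect strata of \cite{Sch}, and \cite[Theorem 4.3.1]{Sch} is a much more precise counterpart of our
\lemref{l:descent}. Proving that a sheaf is lisse by regluing bundles at a point goes back to \cite{BG}. Unipotent
equivariance along the boundary is central to Chen's description \cite{Ch} of the Deligne--Lusztig functor, which takes
\thmref{t:main} as an input.

\medskip

The wonderful compactification is used for related dualities in \cite{BBK} and \cite{YD}. An analog of
\thmref{t:main} for stacks of coherent sheaves appears in \cite{Yu}. What we believe to be new is the argument of \secref{s:refl},
and the observation that with it the theorem follows from step (3) alone.

\ssec{Structure of the paper}

In \secref{s:functors} we state the quoted results and derive the functional equation. Steps (1) and (2) are carried out
in \secref{s:refl}, and step (3) in \secref{s:boundary}. These two sections are independent of each other.
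They are combined in \secref{s:proof}.

\ssec{Conventions}

DG categories are cocomplete, and functors between them are continuous unless they are said to be partially defined.
We write $\Hom$ for the complex of maps. Stacks are algebraic, locally of finite type over $k$, and have affine automorphism groups.

\medskip

We use the formalism of D-modules of \cite{DrGa1}, including base change for direct images along safe morphisms. The partially defined
left adjoints $f_!$ and $f^*$ are defined on holonomic complexes, where the usual six-functor formalism applies. The constant sheaf
on $\CY$ is denoted by $k_\CY$. For a torsor $E$ and a representation $V$, we write $V_E$ for the associated vector bundle.

\section{The categories and functors involved} \label{s:functors}

\ssec{Kernels and the pseudo-identity functor}

\sssec{} \label{sss:kernels}

Let $\bC_1$ and $\bC_2$ be compactly generated. A functor $F:\bC_2^\vee\to \bC_1$ is the same as an object $\CK\in\bC_1\otimes \bC_2$,
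called its kernel. We will use three standard facts (see \cite[Sect.~1]{DrGa2}):

\begin{itemize}
\item The object $(F_1\otimes F_2)(\CK)$ is the kernel of $F_1\circ F\circ F_2^\vee$.
\item If $(L,R)$ is an adjoint pair, then so is $(R^\vee,L^\vee)$.
\item For a compact object $c$, the functional $c^\vee:=\Hom(c,-)$ satisfies $\Hom(c^\vee,\xi)\simeq \xi(c)$ for all $\xi$ in the dual category.
\end{itemize}

\sssec{} \label{sss:Psi}

Let $\CY$ be a stack for which $\Dmod(\CY)$ is compactly generated. Then
$$\Dmod(\CY)\otimes \Dmod(\CY')\simeq \Dmod(\CY\times \CY')$$
for any stack $\CY'$. Put $\CK_\CY:=(\Delta_\CY)_!(k_\CY)$, and let
$$\Psi_\CY:\Dmod(\CY)^\vee\to \Dmod(\CY)$$
be the functor with this kernel. The kernel is symmetric, so $\Psi_\CY^\vee\simeq \Psi_\CY$.
One calls $\CY$ \emph{miraculous} if $\Psi_\CY$ is an equivalence.

\medskip

If $\CY$ is quasi-compact, then $\Dmod(\CY)$ is compactly generated, and $(\Delta_\CY)_*(\omega_\CY)$ is the kernel
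of an equivalence, namely Verdier duality; see \cite[Sect.~8]{DrGa1} and \cite[Sect.~4.4]{DrGa2}.

\sssec{}

An open substack $j:U\hookrightarrow \Bun_G$ is \emph{co-truncative} if $j^*$ has a left adjoint $j_!$ defined on all of $\Dmod(U)$.
Our first input is \cite[Theorems 0.1.2 and 4.1.8, Lemma 4.5.7]{DrGa2}:

\begin{thm} \label{t:trunc}
The stack $\Bun_G$ is covered by quasi-compact co-truncative open substacks, and $\Dmod(\Bun_G)$ is compactly generated.
If all these substacks are miraculous, then so is $\Bun_G$.
\end{thm}

From now on we write $\bC:=\Dmod(\Bun_G)$, $\CK:=\CK_{\Bun_G}$ and $\Psi:=\Psi_{\Bun_G}$.

\ssec{Eisenstein series and the functional equation}

\sssec{}

Let $P$ and $P^-$ be opposite parabolics with common Levi subgroup $M$. Fix a connected component $\Bun_M^\mu$ of $\Bun_M$, and
let $\Bun_P^\mu$ be its preimage in $\Bun_P$. In the diagram
$$\Bun_G\overset{\sfp}\longleftarrow \Bun_P^\mu\overset{\sfq}\longrightarrow \Bun_M^\mu$$
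the map $\sfp$ is schematic and quasi-compact, while $\sfq$ is smooth and safe. Hence the functors
$$\Eis^\mu_*:=\sfp_*\circ \sfq^! \quad\text{and}\quad \CT^\mu_*:=\sfq_*\circ \sfp^!$$
are continuous. A superscript ``$-$'' indicates that $P$ is replaced by $P^-$. Our second input is
\cite[Corollary 1.1.3 and Theorem 1.2.3]{DrGa3}:

\begin{thm} \label{t:adj}
The functor $\CT^\mu_*$ has a left adjoint $\Eis^\mu_!=\sfp_!\circ \sfq^*$. The functor $\CT^{\mu,-}_*$ is left adjoint to $\Eis^\mu_*$.
\end{thm}

\sssec{}

Write $\CK_M$ and $\Psi_M$ for the kernel and the functor attached to the stack $\Bun_M^\mu$.

\begin{lem} \label{l:strange}
In $\Dmod(\Bun_G\times \Bun_M^\mu)$ we have
$$(\Eis^\mu_!\otimes \Id)(\CK_M)\simeq (\Id\otimes \CT^{\mu,-}_*)(\CK).$$
Equivalently, $\Eis^\mu_!\circ \Psi_M\simeq \Psi\circ (\CT^{\mu,-}_*)^\vee$.
\end{lem}

\begin{proof}
By \thmref{t:adj}, the complexes of maps from the two sides to an object $\CF$ are
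$$\Hom\bigl(k_{\Bun_M^\mu},\Delta^!(\sfq\times \id)_*(\sfp\times \id)^!\CF\bigr) \quad\text{and}\quad
\Hom\bigl(k_{\Bun_G},\Delta^!(\id\times \sfp)_*(\id\times \sfq)^!\CF\bigr).$$
Base change identifies both with $\Hom(k_{\Bun_P^\mu},(\sfp,\sfq)^!\CF)$.
\end{proof}

\section{Reflexive objects} \label{s:refl}

\ssec{The definition}

\sssec{}

Let $\bD$ be a DG category, thought of as a category of parameters. We keep the symbol $\Psi$ for the functor
$$\Psi\otimes \Id:\bC^\vee\otimes \bD\to \bC\otimes \bD.$$
Call a morphism $\eta:\CF\to \Psi(\CG)$ \emph{universal} if the map
$$\Hom(\CG,\CG')\to \Hom(\CF,\Psi(\CG')),\qquad g\mapsto \Psi(g)\circ \eta$$
is an isomorphism for every $\CG'\in \bC^\vee\otimes \bD$. In other words, the partially defined left adjoint
of $\Psi$ takes $\CF$ to $\CG$, and $\eta$ is the unit.

\medskip

We say that $\CF\in \bC\otimes \bD$ is \emph{reflexive} if it admits a universal morphism that is an isomorphism.
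In this case every universal morphism out of $\CF$ is an isomorphism, and $\CF$ lies in the essential image of $\Psi$.

\begin{lem} \label{l:formal} \hfill

\smallskip

\noindent{\em(a)} Reflexive objects are closed under shifts and colimits, and hence under extensions.

\smallskip

\noindent{\em(b)} If $L:\bD\to \bD'$ has a continuous right adjoint $R$, then $\Id\otimes L$ preserves reflexivity.
\end{lem}

\begin{proof}
A partially defined left adjoint is defined on a subcategory closed under shifts and colimits, and it commutes with them.
Since $\Psi$ commutes with them too, we get (a). The functors $\Id\otimes L$ and $\Id\otimes R$ are adjoint, and this adjunction
commutes with $\Psi$. Therefore $\Id\otimes L$ preserves universal morphisms, which gives (b).
\end{proof}

\ssec{The kernel of the pseudo-identity functor}

\begin{prop} \label{p:K}
The object $\CK\in \bC\otimes \bC$ is reflexive.
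\end{prop}

\begin{proof}
Let $\bu\in \bC^\vee\otimes \bC$ be the kernel of the identity functor, so that $\CK=\Psi(\bu)$. We will show that
\begin{equation} \label{e:faithful}
\Hom(\bu,\CG)\to \Hom(\Psi(\bu),\Psi(\CG))
\end{equation}
is an isomorphism for all $\CG$. The category $\bC$ is the limit of the categories $\Dmod(S)$ over smooth maps $f:S\to \Bun_G$
with $S$ affine, and tensoring with the dualizable categories $\bC$ and $\bC^\vee$ commutes with limits. So it suffices to prove
the analogous statement for
$$\bu_S:=(\Id\otimes f^!)(\bu)\in \bC^\vee\otimes \Dmod(S).$$
We may assume that $f$ has constant relative dimension $e$.

\medskip

Let $\gamma:S\to \Bun_G\times S$ be the graph of $f$. By base change,
$$\CK_S:=\Psi(\bu_S)\simeq \gamma_!(k_S)[2e].$$
Let $\langle-,-\rangle$ be the duality pairing between $\bC^\vee\otimes \Dmod(S)$ and $\bC\otimes \Dmod(S)$, formed using
Verdier duality on $S$. The functionals $\langle \bu_S,-\rangle$ and $\Gamma_{\on{dR}}(S,\gamma^!(-))$ agree: both are obtained by applying $f^!\otimes\Id$
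and then the Verdier pairing on $S$. Hence
$$\Hom(\CK_S,-)\simeq \langle \bu_S,-\rangle[-2e].$$
Thus $\CK_S$ is compact and $\CK_S^\vee\simeq \bu_S[-2e]$. By \secref{sss:kernels}, this gives
$$\Hom(\bu_S,-)\simeq \langle -,\CK_S\rangle[-2e].$$
Since $\Psi$ is self-dual and the Verdier pairing is symmetric, we obtain, functorially in $\CG$,
$$\Hom(\bu_S,\CG)\simeq \langle \CG,\Psi(\bu_S)\rangle[-2e]\simeq \langle \bu_S,\Psi(\CG)\rangle[-2e]\simeq \Hom(\CK_S,\Psi(\CG)).$$

By Yoneda, this isomorphism has the form $g\mapsto \Psi(g)\circ \eta$ for some $\eta:\CK_S\to \Psi(\bu_S)=\CK_S$.
Taking $\CG=\bu_S$, we find $g$ with $\Psi(g)\circ \eta=\id$. So $\eta$ has a left inverse in the algebra
$$H^0\Hom(\CK_S,\CK_S)\simeq H^0_{\on{dR}}(S,\gamma^!\gamma_!(k_S)).$$
This algebra is finite-dimensional by holonomicity, so $\eta$ is invertible. Therefore $g\mapsto \Psi(g)$ is an isomorphism as well.
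\end{proof}

\ssec{Interaction with Eisenstein series}

\begin{prop} \label{p:Eis}
Assume that $\Psi_M$ is an equivalence. Then, for any $\bD$, all objects in the essential image of
$$\Eis^\mu_!\otimes \Id:\Dmod(\Bun_M^\mu)\otimes \bD\to \bC\otimes \bD$$
are reflexive.
\end{prop}

\begin{proof}
Apply \lemref{l:strange} to $P^-$ and dualize. This yields
$$\CT^\mu_*\circ \Psi\simeq \Psi_M\circ (\Eis^{\mu,-}_!)^\vee.$$
Hence $\CT^\mu_*\circ \Psi$ has a left adjoint, namely $\Lambda:=(\CT^{\mu,-}_*)^\vee\circ \Psi_M^{-1}$. The unit
$\Id\to \CT^\mu_*\circ \Psi\circ \Lambda$ corresponds to a natural transformation
$$\eta:\Eis^\mu_!\to \Psi\circ \Lambda.$$
Adjunctions between continuous functors persist after tensoring with $\bD$. So, for every $\bD$ and every
$\CF\in \Dmod(\Bun_M^\mu)\otimes \bD$, the morphism
$$(\eta\otimes \Id)_\CF:(\Eis^\mu_!\otimes \Id)(\CF)\to \Psi\bigl((\Lambda\otimes \Id)(\CF)\bigr)$$
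is universal. It remains to see that $\eta$ is an isomorphism.

\medskip

Take $\bD=\Dmod(\Bun_M^\mu)$ and $\CF=\CK_M$. By \lemref{l:strange}, the source of $(\eta\otimes \Id)_{\CK_M}$ is
$(\Id\otimes \CT^{\mu,-}_*)(\CK)$. This object is reflexive by \propref{p:K} and \lemref{l:formal}(b), because $\CT^{\mu,-}_*$ has
the continuous right adjoint $\Eis^\mu_*$. Therefore $(\eta\otimes \Id)_{\CK_M}$ is an isomorphism.
In terms of functors, this says that $\eta$ becomes an isomorphism after precomposition with $\Psi_M$. Since $\Psi_M$ is an
equivalence, $\eta$ is an isomorphism.
\end{proof}

\section{The boundary of the diagonal} \label{s:boundary}

\ssec{The statement}

Let $U\subset \Bun_G$ be a quasi-compact open substack, and let $\gamma_U:U\to \Bun_G\times U$ be the graph of the embedding.
This section is devoted to the following result.

\begin{prop} \label{p:cone}
There is a map
$$(\gamma_U)_!(k_U)[\dim Z_G]\to (\gamma_U)_*(k_U),$$
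where $Z_G$ is the center of $G$, whose cone lies in the subcategory of $\bC\otimes \Dmod(U)$ generated under colimits by the
essential images of the functors $\Eis^\mu_!\otimes \Id$ for proper parabolics.
\end{prop}

\ssec{Recollections on the wonderful compactification}

\sssec{} \label{sss:tau}

Fix opposite Borel subgroups $TN$ and $TN^-$, and let $\alpha_1,\dots,\alpha_r$ be the simple roots. Fix an irreducible representation
$V$ of $G_\ad=G/Z_G$ with regular lowest weight $\lambda$, for instance $\lambda=-2\rho$. Let
$$\fC\subset \End(V)$$
be the closure of the subgroup $\BG_m\times G_\ad\subset \on{GL}(V)$. It is the cone over the wonderful compactification of $G_\ad$.

\medskip

Let $\tau=(\tau_i)\in \BA^r$ act on the weight space of $V$ of weight $\lambda+\sum n_i\alpha_i$ by $\prod \tau_i^{n_i}$. Let it also act
on the root space of $\fn=\on{Lie}(N)$ with root $\sum n_i\alpha_i$ by $\prod\tau_i^{n_i}$. On the open subset $\BG_m^r=T/Z_G$ these are the usual
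actions, the first one up to a scalar. By density, we obtain a map $\BA^r\to \fC-\{0\}$ and an identity in $\End(V)$:
\begin{equation} \label{e:commute}
\tau\circ \exp(a)=\exp(\tau\cdot a)\circ \tau,\qquad \tau\in \BA^r,\ a\in \fn.
\end{equation}

\sssec{}

According to De Concini and Procesi (\cite[\S\S2--3]{DCP}, see also \cite[Sect.~6.1]{BK}), the product map
$N\times \BA^r\times N^-\to \BP(\fC)$ is an open embedding, and its image meets every $G\times G$-orbit. It follows that the map
\begin{equation} \label{e:chart}
G\times G\times \BG_m\times \BA^r\to \fC-\{0\},\qquad (g',g,c,\tau)\mapsto c\, g'\tau g^{-1}
\end{equation}
is smooth and surjective.

\sssec{} \label{sss:VP}

Let $P=MN_P$ be a standard parabolic. Let $V^P\subset V$ be the sum of the weight spaces for which $n_i>0$ for some simple root
$\alpha_i$ not in $M$. This is the kernel of any field-valued point $\tau$ whose non-zero coordinates correspond exactly to the simple roots of $M$.
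The subspace $V^P$ is stable under $P$, and $N_P$ acts trivially on $V_P:=V/V^P$.

\medskip

The stabilizer of $V^P$ is exactly $P$. Indeed, for a lowest weight vector $v$ and Chevalley generators $e_i,f_i$ not in $\on{Lie}(M)$, we have $e_iv\in V^P$,
whereas $f_ie_iv$ is a non-zero multiple of $v$ because $\lambda$ is regular. So the $G$-orbits of the subspaces $V^P$ are disjoint closed
subvarieties $G/P$ of the Grassmannian of $V$. By the surjectivity of \eqref{e:chart}, the kernel of every non-zero element of $\fC$ lies in one of them.

\ssec{A compactification of the diagonal}

\sssec{}

Let $\CQ$ be the stack whose $S$-points are quadruples $(E,E',\CL,\phi)$. Here $E$ and $E'$ are $G$-bundles on $X\times S$,
$\CL$ is a line bundle on $S$, and
$$\phi:V_E\to V_{E'}\otimes \CL$$
is a map that is not identically zero on any fiber $X_s$, and that takes values in $\fC$ in local trivializations.

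\medskip

Non-zero maps $V_E\to V_{E'}$ up to a scalar are parametrized by the projectivization of a coherent sheaf on $\Bun_G\times\Bun_G$, and
taking values in $\fC$ is a closed condition. So the projection
$$\pi:\CQ\to \Bun_G\times \Bun_G$$
is schematic and proper. The diagonal factors as $\pi\circ b$, where $b(E)=(E,E,\CO,\id)$. Set
$$\CB:=b_*(k_{\Bun_G}).$$
This is a regular holonomic complex on $\CQ$, and $\pi_!(\CB)\simeq \Delta_*(k_{\Bun_G})$.

\sssec{The open part} \label{sss:open}

Let $\jmath:\CQ^\circ\hookrightarrow \CQ$ be the locus where $\phi$ is generically invertible. The representation $\det V$ is trivial and $X$ is complete,
so $\det\phi$ is constant along $X$. Thus on $\CQ^\circ$ the map $\phi$ takes values in $\BG_m\times G_\ad$ everywhere, and its $\BG_m$-component is a
trivialization of $\CL$. Consequently
$$\CQ^\circ\simeq \Bun_G\underset{\Bun_{G_\ad}}\times \Bun_G\simeq \Bun_{Z_G}\times \Bun_G,$$
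and $b=\jmath\circ(\on{triv}\times \id)$, where $\on{triv}:\on{pt}\to \Bun_{Z_G}$ is the trivial bundle.

\medskip

We have $\on{triv}_*(k)\simeq \on{triv}_!(k)[\dim Z_G]$. To see this, write $Z_G$ as a product of a finite group and copies of $\BG_m$.
For a finite group the map $\on{triv}$ is finite. For $\BG_m$ it is the map $\on{pt}\to B\BG_m$ followed by a closed embedding,
and by the Gysin triangles both direct images to $B\BG_m$ are shifts of the cone of the Euler class.

\medskip

It follows that $\jmath_!\jmath^*(\CB)\simeq b_!(k_{\Bun_G})[\dim Z_G]$. Applying $\pi_!$ to $\jmath_!\jmath^*(\CB)\to \CB$, we obtain a map
\begin{equation} \label{e:map}
\Delta_!(k_{\Bun_G})[\dim Z_G]\to \Delta_*(k_{\Bun_G}).
\end{equation}
Its cone is the $!$-direct image of the $*$-restriction of $\CB$ to the boundary $\CQ-\CQ^\circ$.

\sssec{The strata}

For a standard parabolic $P$, let $\CZ_P$ classify a point $(E,E',\CL,\phi)$ of $\CQ$ together with a reduction $E_P$ of $E$ to $P$,
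such that $\phi$ factors as
$$V_E\twoheadrightarrow (V_P)_{E_P}\overset{\psi}\longrightarrow V_{E'}\otimes \CL,$$
where $\psi$ is injective, as a map of sheaves, on each fiber $X_s$.

\medskip

The bundle $(V_P)_{E_P}$ depends only on the induced $M$-bundle $E_M$. The requirement that $\phi$ take values in $\fC$ is a condition on $\psi$ alone.
Hence
\begin{equation} \label{e:product}
\CZ_P\simeq \Bun_P\underset{\Bun_M}\times \CW_P,
\end{equation}
where $\CW_P$ classifies the data $(E_M,E',\CL,\psi)$ subject to these conditions. The projection $w:\CW_P\to \Bun_M\times \Bun_G$ is
schematic and of finite type. We write $\CZ_P^\mu$ and $\CW_P^\mu$ for the preimages of $\Bun_M^\mu$.

\medskip

Let $\CQ_{n,d}\subset \CQ$ be the locus where the image of $\phi$ on $X_s$ has rank $n$ and degree $d$. Fixing $(n,d)$ is the same as fixing
the Hilbert polynomial of the cokernel, so these loci form the flattening stratification of $\on{coker}(\phi)$
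(see \cite[Theorem 5.13]{Ni}). They are locally closed, and the union of the strata with $(n,d)$ lexicographically greater than or equal to
a given pair is open.

\begin{lem} \label{l:strata}
The map $\bigsqcup_{P,\mu} \CZ_P^\mu\to \CQ$ identifies its source with $\bigsqcup_{n,d}\CQ_{n,d}$, up to nilpotents.
The terms with $P=G$ give $\CQ^\circ$.
\end{lem}

\begin{proof}
On $\CZ_P$ the cokernel of $\phi$ is flat over the base, since $\psi$ is injective on the fibers. So the map factors through
$\bigsqcup\CQ_{n,d}$.

\medskip

Conversely, let $S$ be a reduced scheme mapping to $\CQ_{n,d}$. By flatness of the cokernel, $\on{im}(\phi)$ is a vector bundle on $X\times S$,
and its map to $V_{E'}\otimes \CL$ is injective on each fiber. So $\ker(\phi)$ is a section of the Grassmannian bundle of $V_E$.
By \secref{sss:VP}, this section lies in the closed subscheme $\bigsqcup_P (G/P)_E$ at the generic point of each fiber $X_s$, and hence everywhere.
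This provides the unique lift of $S$ to $\bigsqcup_P\CZ_P$. Finally, $V^P=0$ only for $P=G$.
\end{proof}

\sssec{}

All we need to know about $\CB$ is the next statement, which will be proved in \secref{ss:descent}.

\begin{lem} \label{l:descent}
The $*$-restriction of $\CB$ to $\CZ_P^\mu$ is the $*$-pullback of a holonomic complex $\CB_P^\mu$ on $\CW_P^\mu$.
\end{lem}

\sssec{Proof of \propref{p:cone}}

Restrict \eqref{e:map} to $\Bun_G\times U$. For $E'\in U$ the degrees of subsheaves of $V_{E'}$ are bounded above. So, over $\Bun_G\times U$, the locus
of any given rank $n$ is an increasing union of open substacks, each consisting of finitely many strata $\CQ_{n,d}$.

\medskip

By \lemref{l:strata}, the cone of our map is therefore obtained by extensions and colimits from the $!$-direct images of the
$*$-restrictions $\CB|_{\CZ_P^\mu}$ with $P\neq G$. By \lemref{l:descent} and base change in \eqref{e:product}, such a direct image is the restriction to $\Bun_G\times U$ of
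$$(\sfp\times \id)_!\circ (\sfq\times \id)^*\circ w_!(\CB_P^\mu)\simeq (\Eis^\mu_!\otimes \Id)\bigl(w_!(\CB_P^\mu)\bigr).$$
Restriction in the second variable commutes with $\Eis^\mu_!\otimes\Id$, and the proposition follows. \qed

\ssec{Proof of \lemref{l:descent}} \label{ss:descent}

We will reglue $E$ and $E'$ simultaneously at a point of $X$, using \eqref{e:commute}. This operation preserves $\CB$, and on $\CZ_P$
it moves a point along the fiber of the projection to $\CW_P$.

\sssec{Reduction to lisseness} \label{sss:to lisse}

Let $F$ be the fiber of $q:\CZ_P^\mu\to \CW_P^\mu$ over a $k$-point. By \eqref{e:product}, it is the stack of torsors under the $E_M$-twist of $N_P$.
Filtering $N_P$ by its central series, we see that such torsors with a deep enough level structure at a point form an affine space.
So $F$ is the quotient of an affine space by a unipotent group. In particular, $F$ has the cohomology of a point, and
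every lisse complex on $F$ with regular singularities is constant.

\medskip

Suppose that the $*$-restriction $\CB|_F$ is lisse for every $F$. Then it is constant. By base change, the unit
$$\CB|_{\CZ_P^\mu}\to q^!\circ q_!(\CB|_{\CZ_P^\mu})$$
is an isomorphism on each fiber, and hence is an isomorphism. Since $q$ is smooth, this gives the lemma.

\medskip

So it remains to show that $\CB|_F$ is lisse near a given $k$-point $z=(E_P,E',\phi)$ of $F$.

\sssec{A normal form}

Choose $x\in X$ with $\phi(x)\neq 0$, and a formal coordinate $t$ at $x$. Choose a smooth map $\sigma:S=\Spec(R)\to \CQ$
and a point $s\in S(k)$ over the image of $z$. Let $(\CE,\CE',\CL,\Phi)$ be the corresponding family. After shrinking $S$, we may trivialize $\CL$ and assume
that $\Phi$ vanishes nowhere on $x\times S$.

\medskip

After replacing $S$ by an \'etale neighborhood of $s$, we can find trivializations $\epsilon$ of $\CE$ and $\epsilon'$ of $\CE'$ over $\Spec(R[[t]])$ in which
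\begin{equation} \label{e:normal}
\Phi=c\,\tau,\qquad c\in R[[t]]^\times,\quad \tau\in \BA^r(R[[t]]).
\end{equation}
Indeed, since \eqref{e:chart} is smooth and surjective, such data exist modulo $t$ \'etale locally on $S$, and they lift to all orders in $t$.

\medskip

At the point $s$, the kernel of $\phi$ on the punctured disc is $(V^P)_{E_P}$. In the trivialization $\epsilon_s$ it is also the kernel of $\tau_s$.
By \secref{sss:VP}, it follows that $\epsilon_s$ is a section of $E_P$, and that the coordinates of $\tau_s$ indexed by the simple roots not in $M$ are
identically zero. Thus, writing $\fn_P=\on{Lie}(N_P)$, we have
\begin{equation} \label{e:kills}
\tau_s\cdot a=0 \quad\text{for all } a\in \fn_P(\!(t)\!).
\end{equation}
Using $\epsilon_s$, choose a finite-dimensional subspace $A\subset \fn_P(\!(t)\!)$ that surjects onto $H^1(X,(\fn_P)_{E_P})$.

\sssec{Regluing}

For $a\in A$, let $\CE_a$ and $\CE'_a$ be the bundles that coincide with $\CE$ and $\CE'$ away from $x$, and for which
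$$\epsilon\cdot \exp(a) \quad\text{and}\quad \epsilon'\cdot \exp(\tau\cdot a),$$
respectively, are trivializations on the formal disc; they exist by \cite{BL}. By \eqref{e:commute}, the matrix of $\Phi$ in the new trivializations
is again $c\,\tau$. So $\Phi$ extends to a map $V_{\CE_a}\to V_{\CE'_a}$, and we obtain a morphism
$$\beta:A\times S\to \CQ,\qquad \beta|_{0\times S}=\sigma.$$
Since $\sigma$ is smooth, $\beta$ is smooth on a neighborhood of $0\times S$. (Apply the fiberwise criterion of smoothness to the map
$A\times S\to A\times \CQ$ over $A$.)

\medskip

We claim that the pullbacks of $b:\Bun_G\to \CQ$ along $\beta$ and along $\sigma\circ \on{pr}_S$ are isomorphic over $A\times S$.
Over any test scheme, they classify the isomorphisms $g:\CE_a\to \CE'_a$, respectively $g:\CE\to \CE'$, that induce $\Phi$ up to a scalar.
In either case \eqref{e:normal} shows that on the formal disc $\tau$ lies in $T/Z_G$ and $g$ is given by a lift $g_0$ of $\tau$ to $T$. Hence
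$$g_0\cdot \exp(a)=\exp(\tau\cdot a)\cdot g_0.$$
So $g$ has the same matrix $g_0$ in the old and in the new trivializations. It therefore extends across $x$ for one pair of bundles if and only if
it does for the other, which proves the claim.

\medskip

By smooth base change, we conclude that on a neighborhood of $0\times S$
\begin{equation} \label{e:invariant}
\beta^*(\CB)\simeq k_A\boxtimes \sigma^*(\CB).
\end{equation}

\sssec{}

Now restrict to $A\times s$. By \eqref{e:kills}, the bundle $E'$ is unchanged there, while $E_P$ is reglued by $\exp(a)\in N_P(\!(t)\!)$.
This affects neither $E_M$ nor $\psi$. Hence $\beta|_{A\times s}$ factors through a map $A\to F$ that sends $0$ to $z$.

\medskip

The differential of this map at $0$ is the surjection $A\to H^1(X,(\fn_P)_{E_P})$, so the map is smooth at $0$.
By \eqref{e:invariant}, the pullback of $\CB|_F$ to $A$ is constant near $0$. Therefore $\CB|_F$ is lisse near $z$. \qed

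\section{Proof of the equivalence} \label{s:proof}

\ssec{Proof of \thmref{t:main}}

\sssec{}

We argue by induction on the semi-simple rank. Thus we may assume that $\Psi_M$ is an equivalence for every proper parabolic and
every $\mu$; for a torus this assumption is empty. By \thmref{t:trunc}, it is enough to show that $\Psi_U$ is an equivalence for each quasi-compact
co-truncative open substack $j:U\hookrightarrow \Bun_G$.

\sssec{}

The object $(\gamma_U)_!(k_U)\simeq (\Id\otimes j^*)(\CK)$ is reflexive by \propref{p:K} and \lemref{l:formal}(b), since $j_*$ is continuous.
The cone in \propref{p:cone} is reflexive by \propref{p:Eis} and \lemref{l:formal}(a). Hence $(\gamma_U)_*(k_U)$ is reflexive. In particular,
\begin{equation} \label{e:image}
(\gamma_U)_*(k_U)\simeq (\Psi\otimes \Id)(\CG)\quad\text{for some }\CG\in \bC^\vee\otimes \Dmod(U).
\end{equation}

\sssec{}

By base change, $(j^*\otimes \Id)(\CK)\simeq (\Id\otimes j_!)(\CK_U)$, that is,
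$$j^*\circ \Psi\simeq \Psi_U\circ (j_!)^\vee.$$
Applying $j^*\otimes \Id$ to \eqref{e:image}, we obtain
$$(\Delta_U)_*(k_U)\simeq (\Psi_U\otimes \Id)(\CG'),\qquad \CG':=((j_!)^\vee\otimes \Id)(\CG).$$

The stack $U$ is smooth of pure dimension, so the left-hand side is a shift of $(\Delta_U)_*(\omega_U)$. By \secref{sss:Psi}, it is the kernel of an equivalence.
Therefore $\Psi_U$ has a continuous right inverse. The dual of this right inverse is a left inverse of $\Psi_U^\vee\simeq \Psi_U$.
So $\Psi_U$ is an equivalence. \qed

\end{document}
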